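\documentclass[11pt]{article}
\usepackage{natbib,fullpage}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\begin{document}

\title{Optimal Voting Order on Sequential Juries: \\ A Short Proof of the Median Voter Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Three jurors of distinct abilities vote in turn between two equally likely states of Nature. Each
has a private signal with a linear density, hears the earlier votes, and votes for the state he
finds more probable. Alpern and Chen proved that exactly one order maximizes the probability of a
correct majority: the median juror, then the ablest, then the weakest. Their proof relies on
computer verification of six inequalities in three variables. We give a short proof that can be
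checked by hand. Reliability is written as the maximum of a quadratic in the last juror's
threshold. One exchange of jurors is then settled by completing a square, a second by using the
same threshold in both orders, and these two exchanges give the theorem.
\end{abstract}

\section{Introduction}

This paper gives an elementary proof of the main theorem of \citet{AlCh22}, which concerns three
jurors who vote openly, one after another. The \emph{reliability} of such a jury is the
probability that its majority is right. It depends on the voting order when the jurors differ in
\emph{ability}: a strong juror who opens may simply be copied, while one who closes may find the
verdict already settled. The theorem says that for abilities $0<a<b<c\le1$ the unique best order
is $(b,c,a)$.

The statement is simple, but the original proof is not. Reliability is a rational function of the
abilities on each of three regions, according to which juror, if any, ignores his signal. Two
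orders are compared region by region, and the signs of the resulting expressions are decided by
\emph{Mathematica}. Six such verifications are used, one of them for a polynomial of degree nine
with 36 terms.

Our proof needs no machine computation and assumes no earlier result about the model. After
reviewing the literature in Section~\ref{sec:literature} and stating the model in
Section~\ref{sec:model}, we proceed in Sections~\ref{sec:reliability} and~\ref{sec:comparisons} by
the following steps.

\begin{enumerate}
\item \textbf{A formula for reliability} (Lemma~\ref{lem:formula}). Unless the second juror always
    copies the first, reliability is the maximum of a quadratic in one variable. This single
    expression applies whether or not the last juror ignores his signal.
\item \textbf{The first two voters} (Proposition~\ref{pro:first}). The weaker of the two should
    open. The gain is bounded below by a positive term plus a square.
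\item \textbf{The two end-voters} (Proposition~\ref{pro:ends}). The abler of the two should open.
    This remains so even if the last juror keeps the threshold of the inferior order.
\item \textbf{The optimal order} (Theorem~\ref{thm:main}). These two exchanges lead from every
    other order to $(b,c,a)$, with a strict gain at each step.
\end{enumerate}

\section{Literature}
\label{sec:literature}

Jury theory begins with \citet{Condorcet1785}, whose jurors vote independently on binary signals.
Open sequential voting brings in herding, in the sense of \citet{BiHiWe92}. \citet{DePi00} compare
sequential with simultaneous voting when jurors care about the outcome. \citet{OtSo01} study the
order of speaking among experts who care about their reputations.

\citet{AlCh17a} found the order median--highest--lowest by exhaustive search in a model with
discrete signals and abilities. The linear signal model used here comes from \citet{AlCh17b},
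where two jurors vote simultaneously and a third breaks ties.

The closest work is \citet{AlCh22}, whose proof is the only earlier one we know of. Our
Theorem~\ref{thm:main} is their Theorem~2. The plan of comparing orders by exchanges is also
theirs, as are the two exchange inequalities (their Propositions~3 and~4), and our
Lemma~\ref{lem:formula} is equivalent to their piecewise formula for reliability. They use a third
exchange, of the last two jurors, which turns out to be unnecessary. What is new here is the form
given to the reliability function and the proofs of the two inequalities. One of these proofs uses
a standard device of decision theory: the payoff of a Bayes rule is at least that of any other
rule.

\section{Signals, abilities and honest voting}
\label{sec:model}

The two states of Nature, $A$ and $B$, are equally likely, and we code them as $\omega=+1$ and
$\omega=-1$. A juror of ability $a\in(0,1]$ privately observes a signal $s\in[-1,1]$ whose density
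in state $\omega$ is
\[
  \frac{1+\omega as}{2}.
\]
Signals are independent given $\omega$, and the abilities and the voting order are common
knowledge. Voting is \emph{honest}: each juror votes for the state that is more probable given his
signal and the earlier votes, knowing that those were cast honestly. Ties between the two
posterior probabilities will have probability zero, so it does not matter how they are broken.

Let $V\in\{+1,-1\}$ be the majority verdict, and let $Q(x,y,z)=\Pr(V=\omega)$ be the reliability
when the abilities, in voting order, are $x,y,z$. We work with the increasing affine transform
\[
  W(x,y,z)=4Q(x,y,z)-2=2\,\mathbb{E}[\omega V].
\]
Throughout, $x,y,z\in(0,1]$.

\section{Thresholds and the reliability function}
\label{sec:reliability}

For an order $(x,y,z)$ with $x<2y$, define the positive numbers
\[
  m=\frac{2y-x}{4},\qquad D=1-\frac{x(x+2y)}{8},
\]
and put
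\begin{equation}\label{eqn:Wt}
  W_t(x,y,z)=x+\frac{m}{y}\Bigl(2m(1+t)+Dz(1-t^2)\Bigr).
\end{equation}
The proof below shows that $W_t$ is the value $W$ would take if the last juror used threshold $t$
after the votes $AB$, and $-t$ after the votes $BA$.

\begin{lemma}\label{lem:formula}
If $x\ge2y$, then $W(x,y,z)=x$. If $x<2y$, then
\begin{equation}\label{eqn:W}
  W(x,y,z)=\max_{0\le t\le1}W_t(x,y,z)=x+\frac{m(m+w)^2}{yw},
  \qquad\text{where } w=\max\{m,Dz\},
\end{equation}
and the maximum is attained at $t=m/w$.
\end{lemma}

\begin{proof}
The first juror votes according to the sign of his signal. Negating $\omega$ and all the signals
preserves their joint law and reverses every vote, so we may compute $\mathbb{E}[\omega V]$
conditionally on a first vote for $A$. Under this conditioning, state $\omega$ has probability
$(1+\omega x/2)/2$, and so $\mathbb{E}[\omega]=x/2$.

The second juror, with signal $s$, votes $B$ when $(1+x/2)(1+ys)<(1-x/2)(1-ys)$, that is, when
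$s<-x/(2y)$. If $x\ge2y$ this never happens, so $V=1$ and $W=x$.

Let $x<2y$. The signals $s$ that lead to a vote for $B$ form an interval of length $2m/y$ with
midpoint $-(x+2y)/(4y)$. Hence the probability that the state is $\omega$ and the second vote is
$B$ equals
\[
  \frac{1+\omega x/2}{2}\cdot\frac{m}{y}\Bigl(1-\omega\,\frac{x+2y}{4}\Bigr)
  =\frac{m}{2y}\,(D-\omega m).
\]
Multiplying by the density of the last juror's signal $r$ gives
$p_\omega(r)=\frac{m}{4y}(D-\omega m)(1+\omega zr)$, so that
\[
  p_{-1}(r)-p_{+1}(r)=\frac{m}{2y}\,(m-Dzr).
\]
The last juror votes $B$ when this is positive, so his threshold is $\tau=\min\{1,m/(Dz)\}=m/w$.
The verdict is $V=1$ unless both later jurors vote $B$. Therefore
\[
  W=2\,\mathbb{E}[\omega]+4\int_{-1}^{\tau}\bigl(p_{-1}(r)-p_{+1}(r)\bigr)\,dr
   =x+\frac{2m}{y}\int_{-1}^{\tau}(m-Dzr)\,dr=W_\tau .
\]
The last integrand is positive on $[-1,\tau)$ and negative on $(\tau,1]$, so $\tau$ maximizes
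$W_t$. Finally, $Dz(1-\tau^2)=w(1-\tau^2)$, because either $w=Dz$ or $\tau=1$. The expression in
large parentheses in \eqref{eqn:Wt} thus equals $2m(1+m/w)+w-m^2/w=(m+w)^2/w$ at $t=\tau$.
\end{proof}

\begin{remark}
In the notation of \citet{AlCh22}, $m/D$ is $\rho(x,y)$. The cases $w=m$ and $w=Dz$ of
\eqref{eqn:W} give their two reliability functions $q_0(x,y)$ and $q(x,y,z)$.
\end{remark}

\section{Comparing voting orders}
\label{sec:comparisons}

In each of the next two proofs, $m,D,w$ belong to the order $(x,y,z)$, and $m',D',w'$ are the
corresponding quantities for the order obtained by the exchange.

\subsection{Exchanging the first two voters}

\begin{proposition}\label{pro:first}
If $x<y$, then $Q(x,y,z)>Q(y,x,z)$.
\end{proposition}

\begin{proof}
If $y\ge2x$, Lemma~\ref{lem:formula} gives
\[
  W(x,y,z)\ge W_1(x,y,z)=y+\frac{x^2}{4y}>y=W(y,x,z).
\]

Let $y<2x$. Then $0<m'<m$ and $D'<D$, so $m'\le w'\le w$. The function $u\mapsto(m'+u)^2/u$ is
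increasing for $u\ge m'$, so \eqref{eqn:W} yields
\begin{equation}\label{eqn:first}
  W(x,y,z)-W(y,x,z)\ \ge\ x-y+\frac{m(m+w)^2}{yw}-\frac{m'(m'+w)^2}{xw}.
\end{equation}
Put $\sigma=(x+y)/4$. Then $m=\frac34y-\sigma$ and $m'=\frac34x-\sigma$, and expanding gives
\[
  \frac{m}{y}-\frac{m'}{x}=(y-x)\frac{\sigma}{xy},\qquad
  \frac{m^2}{y}-\frac{m'^2}{x}=(y-x)\Bigl(\frac{9}{16}-\frac{\sigma^2}{xy}\Bigr),\qquad
  \frac{m^3}{y}-\frac{m'^3}{x}=(y-x)\frac{\sigma^3}{xy}.
\]
Adding these with weights $w$, $2$ and $1/w$ shows that the right side of \eqref{eqn:first} is
\[
  (y-x)\Bigl(\frac18+\frac{\sigma(w-\sigma)^2}{xyw}\Bigr)>0. \qedhere
\]
\end{proof}

\subsection{Exchanging the end-voters}

\begin{proposition}\label{pro:ends}
If $x>z$, then $Q(x,y,z)>Q(z,y,x)$.
\end{proposition}

\begin{proof}
First let $x\ge2y$, so that $W(x,y,z)=x$. If also $z\ge2y$, then $W(z,y,x)=z<x$. Otherwise
$m'=(2y-z)/4$ satisfies $2m'\le(x-z)/2$ and $m'/y<1/2$. Using $1+t\le2$ and $D'(1-t^2)\le1$ in
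\eqref{eqn:Wt}, we get
\[
  W(z,y,x)\le z+\frac{m'}{y}(4m'+x)=z+2m'+\frac{m'}{y}(x-z)<x .
\]

Now let $x<2y$, and let $t=m'/w'$ be the last juror's threshold in the order $(z,y,x)$. By
Lemma~\ref{lem:formula}, $W(z,y,x)=W_t(z,y,x)$ and $W(x,y,z)\ge W_t(x,y,z)$. Hence
\[
  y\bigl(W(x,y,z)-W(z,y,x)\bigr)\ \ge\ y(x-z)-2(1+t)(m'^2-m^2)-(1-t^2)(m'D'x-mDz).
\]
We have $32\,mDz=16yz-8xz-4xy^2z+x^3z$, and $32\,m'D'x$ is the same expression with $x$ and $z$
interchanged. Thus
\[
  m'D'x-mDz=(x-z)\Bigl(\frac y2-\frac{xz(x+z)}{32}\Bigr)\le(x-z)\frac y2,
  \qquad
  m'^2-m^2=(x-z)\frac{4y-x-z}{16}.
\]
Substituting, we obtain
\begin{equation}\label{eqn:ends}
  y\bigl(W(x,y,z)-W(z,y,x)\bigr)\ \ge\ \frac{x-z}{8}\Bigl((1+t)(x+z)-4t(1-t)y\Bigr).
\end{equation}
If $t=1$, the right side is positive. If $t<1$, then $m'=tD'x\le tx$, and so
\[
  4t(1-t)y\le y=2m'+\frac z2\le2tx+\frac z2<(1+t)(x+z).
\]
The right side of \eqref{eqn:ends} is again positive.
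\end{proof}

\subsection{The optimal order}

\begin{theorem}[\citealp{AlCh22}]\label{thm:main}
Let three honest jurors of abilities $0<a<b<c\le1$ vote sequentially between two equally likely
states. Then the order $(b,c,a)$ has strictly higher reliability than each of the other five
orders.
\end{theorem}

\begin{proof}
Applying Propositions~\ref{pro:first} and~\ref{pro:ends} alternately, starting each line with
Proposition~\ref{pro:first}, gives
\begin{gather*}
  Q(b,a,c)<Q(a,b,c)<Q(c,b,a)<Q(b,c,a),\\
  Q(c,a,b)<Q(a,c,b)<Q(b,c,a).
\end{gather*}
All six orders appear in these two chains.
\end{proof}

\section{Concluding remarks}

The two chains say somewhat more than the theorem. The first contains $Q(a,b,c)<Q(c,b,a)$, so
decreasing order of ability beats increasing order, which is Theorem~4 of \citet{AlCh22}. The
proof of Proposition~\ref{pro:first} also measures the gain from an exchange: if $x<y<2x$, then
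$Q(x,y,z)-Q(y,x,z)\ge(y-x)/32$, whatever the ability of the last juror.

The argument uses the fact that the last juror's vote matters only when it is decisive, so that
his honest threshold also maximizes reliability. Earlier jurors do not have this property in
general. We make no claim about the Ascending-Descending Order that Alpern and Chen conjecture to
be optimal for larger juries.

\end{document}
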